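\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{EXACT AND OPTIMAL QUANTUM SOFTWARE REUSE WITHOUT GROUPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known quantum circuits can serve as subroutines in the design of new ones. Klappenecker and R\"otteler showed that if the known circuits represent a finite group, then one generic circuit realizes every unitary matrix in the algebra which they generate. We remove the assumption of a group, and we determine the necessary number of subroutine calls up to a universal constant. For an arbitrary subroutine, we construct a generic circuit with $6\lceil 8L\rceil$ calls that realizes every unitary matrix of the generated algebra exactly. Here $L$ is the expected length of the subroutine, a quantity defined by a commutator inequality. Conversely, $(1-2\varepsilon)L$ calls are needed on average even if an error $\varepsilon$ is allowed. Earlier constructions of this generality with $O(L)$ calls are only approximate. As applications, we show that the exact and the bounded-error query complexity of every oracle identification problem agree up to a constant factor, and that a hidden subgroup of any finite group $G$ can be found with certainty using $O(\log^2|G|)$ queries.
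\end{abstract}

\section{Introduction}

Most quantum algorithms are assembled from a small stock of subroutines. It is therefore a basic problem of circuit design to find out which transformations can be built from a given subroutine, and how often the subroutine has to be called.

Suppose that we have circuits for unitary matrices $U_1,\dots,U_k$, and that the unitary matrix $A$ lies in the algebra $\cA$ generated by them. Klappenecker and R\"otteler~\cite{KR} treated the case that the $U_i$ come from an ordinary or projective representation $D$ of a finite group~$G$. Their circuit applies the matrices $D(g)$ in superposition, acts on the control register with a group-circulant, and reverses the first step. It makes no error, and only the circulant depends on $A$. However, two unitary matrices rarely generate a finite group. If they do, the group can be exponentially larger than the dimension of $\cA$, and the circuit can make many more calls than necessary.

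We show that no group is needed. To any subroutine $U$, for instance $U=\diag(U_1,\dots,U_k)$, one can attach a number $L$, its \emph{expected length}~\cite{ACJW}. Let $T_\varepsilon$ be the least number of calls that suffices to realize each unitary matrix of $\cA$ with error at most $\varepsilon<1/2$. Our main result is
\begin{equation}\label{eq:main}
(1-2\varepsilon)\,L\;\le\;T_\varepsilon\;\le\;T_0\;\le\;6\lceil 8L\rceil .
\end{equation}
The upper bound is attained by a generic circuit in which only one gate on the ancillae, used three times, depends on $A$. The constants do not depend on the dimension or the structure of $\cA$.

The strongest general method known to us is the adversary method \cite{LMRSS,Bel15,BY,BJY}, which in our notation achieves error $\varepsilon$ with $O(L/\varepsilon^2)$ calls. Recent refinements reduce the dependence on $\varepsilon$ to a logarithm under further hypotheses~\cite{An,Low}. By (\ref{eq:main}), the dependence on $\varepsilon$ can be removed altogether. To our knowledge this is new even for commutative algebras. There, the general technique of Xu et al.~\cite{Xu} makes the identification of one of $m$ strings exact at the cost of a factor $O(\log m)$, whereas our method costs a constant factor.

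The construction builds on the catalyst iteration of Belovs and Yolcu~\cite{BY}, on the idea of Ettinger, H{\o}yer and Knill to invert a matrix of outcome probabilities~\cite{EHK}, and on oblivious amplitude amplification~\cite{BCCKS}. The new step is to regard the error of the generic circuit as a linear map on the algebra, and to bound this map in the operator norm. A constant bound then suffices to cancel the error completely.

Section~\ref{sec:example} explains the cancellation in a small example. Sections~\ref{sec:circ} and~\ref{sec:case} introduce circulants and case-operators for arbitrary algebras. The upper bound in (\ref{eq:main}) is proved in Section~\ref{sec:design}, and the lower bound in Section~\ref{sec:opt}. We compare the method with earlier ones in Section~\ref{sec:relation}. Section~\ref{sec:examples} applies it to permutation matrices, oracle identification, hidden subgroups, and phase estimation.

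\medskip
\textit{Notations.} We write $\|\cdot\|$ for the operator norm, $\one$ for an identity matrix, and $[X,Y]=XY-YX$. Tensor factors $\one$ are omitted. Thus, if $\xi=\sum_j\ket{j}\otimes\xi_j$ is a column of matrices of the same size as $X$, then $\xi^\dagger X\xi=\sum_j\xi_j^\dagger X\xi_j$.

\section{Background}

Let $\cH=\C^N$ be the state space of the data. A \emph{subroutine} is a unitary matrix $U$ on $\C^s\otimes\cH$, which we view as an $s\times s$ matrix with blocks of size $N\times N$. After padding with an identity matrix, $s$ is a power of two. We denote by $\cA$ the algebra generated by $\one$, the blocks of $U$, and their adjoints, and by $\cA'$ its commutant. We put $d=\dim\cA$ and exclude the trivial case $d=1$. A \emph{matrix over} $\cA$ is a block matrix with blocks in $\cA$, and $\cA_r$ is the algebra of $r\times r$ matrices over $\cA$. The relations among the blocks of $U$ are assumed to be known to the designer, just as the group is known in~\cite{KR}.

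A \emph{call} is the gate
\[
\Omega=\sum_{c_1,c_2\in\{0,1\}}\ket{c_1c_2}\bra{c_1c_2}\otimes U^{c_1-c_2},
\]
which applies $U$, $U^\dagger$, or nothing. The two control qubits and the register $\C^s$ count as ancillae. A \emph{reuse circuit} is a product of calls and of unitary gates that act on the ancillae alone. It \emph{realizes} $A$ if it maps $\ket0\ket x$ to $\ket0A\ket x$ for all $\ket x$. If $A\in\cA_r$, then $\ket{x}\in\C^r\otimes\cH$, and the gates may also act on $\C^r$. Every reuse circuit is a matrix over $\cA$, so no matrix on $\cH$ outside $\cA$ can be realized.

As in~\cite{KR}, the elementary gates are the single-qubit gates and the controlled-not gate. We write $\kappa(U)$ for the least number of elementary gates needed for $U$, and $\kappa_{\rm anc}(U)$ if ancillae are allowed. A call costs $O(\kappa(U))$ gates. On $n$ qubits, any state can be prepared with $O(2^n)$ gates, and any unitary matrix can be implemented with $O(4^n)$ gates~\cite{SBM}. A matrix $C$ with $\|C\|\le1$ is the upper left block of its \emph{dilation}, the unitary matrix
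\[
\begin{pmatrix} C&(\one-CC^\dagger)^{1/2}\\ (\one-C^\dagger C)^{1/2}&-C^\dagger\end{pmatrix}.
\]

We shall use two known results. The first is oblivious amplitude amplification.

\begin{lemma}[Berry et al.~\cite{BCCKS}]\label{lem:oaa}
Let $\ell$ be an odd positive integer, and let $M$ and $A$ be unitary matrices with $\bra0M\ket0=\sin(\frac{\pi}{2\ell})\,A$. Let $R=\one-2\ket0\bra0$ act on the ancillae. Then $(-MRM^\dagger R)^{(\ell-1)/2}M$ realizes $A$.
\end{lemma}

The second concerns the completely bounded norm $\|\Psi\|_{\rm cb}$ of a linear map $\Psi$ between spaces of matrices. This is the supremum over $n$ of the norm of the map that applies $\Psi$ to each block of an $n\times n$ block matrix. It is always finite in finite dimensions.

\begin{theorem}[Wittstock, Paulsen; {\cite[Theorems 8.2 and 8.4]{Paulsen}}]\label{thm:wp}
Let $\Psi$ be a linear map from a subspace of $\C^{m\times m}$ to $\C^{N\times N}$. Then there are an integer $t$ and linear maps $a,b\colon\C^N\to\C^t\otimes\C^m$ such that $\|a\|^2=\|b\|^2=\|\Psi\|_{\rm cb}$ and $\Psi(Y)=a^\dagger Yb$ for all $Y$ in the subspace.
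\end{theorem}

\section{A Motivating Example}\label{sec:example}

Let $s=1$, and let $U$ have the eigenvalues $1$ and $e^{\pm i\varphi}$, where $\cos\varphi=-1/3$. This matrix has infinite order, since $2\cos\varphi$ is not an algebraic integer. We want to realize the reflection $A$ that acts as $+1$ on the fixed space of $U$ and as $-1$ on its orthogonal complement.

The angle $\varphi$ is not far from $2\pi/3$, so let us proceed as if $U$ had order three. We put $W=\diag(U^{-1},\one,U)\,F_3$, where the Fourier transform $F_3$ maps $\ket0$ to the uniform superposition $\ket u$. The method of~\cite{KR} would insert the circulant $2\ket u\bra u-\one$ between $W$ and $W^\dagger$. This gives the amplitude $-79/81$ in place of $-1$. A different circulant, which is not unitary, does better.

\begin{lemma}
The circulant matrix
\[
C=\frac1{80}\begin{pmatrix}-14&27&27\\27&-14&27\\27&27&-14\end{pmatrix}
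\]
satisfies $\|C\|\le1$ and $\bra0W^\dagger CW\ket0=A/2$.
\end{lemma}

\begin{proof}
We have $C=\frac{81}{80}\ket u\bra u-\frac{41}{80}\one$, so $\|C\|=41/80$. The matrix $Y=\bra uW\ket0=(U^{-1}+\one+U)/3$ acts as $1$ on the fixed space and as $1/9$ on its complement. Hence $\bra0W^\dagger CW\ket0=\frac{81}{80}Y^2-\frac{41}{80}\one$ acts as $1/2$ and $-1/2$, respectively.
\end{proof}

If we replace $C$ by its dilation, then Lemma~\ref{lem:oaa} with $\ell=3$ yields an exact circuit for $A$ with six calls.

The error of $W$ could be absorbed into the circulant for two reasons. It was an element of $\cA$, and it was small enough for the corrected circulant to have norm at most one. The following sections secure both properties for every subroutine.

\section{Circulant Matrices}\label{sec:circ}

The algebra $\cA$ is isomorphic to a direct sum of full matrix algebras $\C^{d_\lambda\times d_\lambda}$ with $\sum_\lambda d_\lambda^2=d$. Let $e^\lambda_{ij}\in\cA$ be the matrix units, so that each $B\in\cA$ has the form $B=\sum B^\lambda_{ij}e^\lambda_{ij}$. We label the basis of $\C^d$ by the triples $(\lambda,i,j)$. Averaging over the unitary group of $\cA$ with the normalized Haar measure defines
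\[
\cE(X)=\int A^\dagger XA\,dA .
\]
This is the orthogonal projection onto $\cA'$ for the trace inner product.

\begin{definition}
The \emph{canonical column} of $\cA$ and the \emph{circulant} of $B\in\cA$ are
\[
V=\sum_{\lambda,i,j}\frac1{\sqrt{d_\lambda}}\,\ket{\lambda,i,j}\otimes e^\lambda_{ij},
\qquad
C_B=\sum_{\lambda,i,j,k}B^\lambda_{jk}\,\ket{\lambda,i,j}\bra{\lambda,i,k}.
\]
For $B\in\cA_r$, the matrix $C_B$ on $\C^r\otimes\C^d$ is formed block by block.
\end{definition}

The column $V$ moves the action of the algebra from the data to an ancilla register.

\begin{keylemma}\label{lem:key}
We have $V^\dagger XV=\cE(X)$ for all matrices $X$ on $\cH$; in particular $V^\dagger V=\one$. For all $B\in\cA_r$,
\[
C_BV=VB,\qquad V^\dagger C_B=BV^\dagger,\qquad \|C_B\|=\|B\|.
\]
\end{keylemma}

\begin{proof}
Insert $A=\sum A^\lambda_{ij}e^\lambda_{ij}$ into the definition of $\cE$. By Schur's orthogonality relations, the functions $A\mapsto A^\lambda_{ij}$ are orthogonal with squared norm $1/d_\lambda$. Hence $\cE(X)=\sum d_\lambda^{-1}e^\lambda_{ji}Xe^\lambda_{ij}=V^\dagger XV$. For $B\in\cA$, the relation $e^\lambda_{ij}B=\sum_kB^\lambda_{jk}e^\lambda_{ik}$ says that $VB=C_BV$, and this extends block by block to $\cA_r$. The map $B\mapsto C_B$ is an injective homomorphism which preserves adjoints, so it preserves norms. Finally, the adjoint of $C_{B^\dagger}V=VB^\dagger$ is $V^\dagger C_B=BV^\dagger$.
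\end{proof}

The next lemma is the familiar unitary freedom of Kraus operators~\cite{NC}, together with a gate count.

\begin{lemma}\label{lem:kraus}
Let $\cR$ be an ancilla register. Suppose that two columns $\xi,\zeta\in\cR\otimes\cA$ satisfy $\xi^\dagger X\xi=\zeta^\dagger X\zeta$ for all $X$ on $\cH$. Then $\zeta=S\xi$ for a unitary matrix $S$ on $\cR$, which can be implemented with $O(d\dim\cR)$ elementary gates.
\end{lemma}

\begin{proof}
Write $\xi=\sum_\mu\xi_\mu\otimes E_\mu$ and $\zeta=\sum_\mu\zeta_\mu\otimes E_\mu$ in a basis $E_1,\dots,E_d$ of $\cA$. The maps $X\mapsto E_\mu^\dagger XE_\nu$ are linearly independent, so the vectors $\xi_\mu$ have the same Gram matrix as the vectors $\zeta_\mu$. It thus suffices to map an orthonormal family of at most $d$ vectors to another one. For unit vectors $x\ne y$, the matrix $\one-(x-y)(x-y)^\dagger/(1-y^\dagger x)$ is unitary, maps $x$ to $y$, and fixes every vector orthogonal to both. At most $d$ such factors put the vectors in place one after the other. Each factor multiplies a single vector by a phase. It can therefore be implemented by a state preparation, its inverse, and a controlled phase gate, with $O(\dim\cR)$ gates.
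\end{proof}

\begin{example}\label{ex:group}\rm
Let $\cA$ be spanned by an ordinary or projective representation $D$ of a finite group $G$, and put $V_G=|G|^{-1/2}\sum_g\ket g\otimes D(g)$. The group average $V_G^\dagger XV_G$ is the orthogonal projection of $X$ onto $\cA'$. Hence $V_G=SV$ by Lemma~\ref{lem:kraus}, where we embed $\C^d$ in $\C^{|G|}$. Suppose that $D$ is ordinary and that the $D(g)$ are linearly independent. If $B=\sum_g\alpha_gD(g)$, then $D(g)B=\sum_h\alpha_{g^{-1}h}D(h)$, so $SC_BS^\dagger$ is the group-circulant $(\alpha_{g^{-1}h})_{g,h}$ of~\cite{KR}.
\end{example}

\section{Case-Operators}\label{sec:case}

For a finite group, the column $V_G$ is produced by applying the matrices $D(g)$ in superposition. In general, we will be content with an approximation of the following kind.

\begin{definition}\label{def:case}
Let $\cB$ be a linear subspace of $\cA_r$. A reuse circuit $W$ is a \emph{case-operator for $\cB$ with defect $\delta$} if there is a linear map $\Gamma$ from $\cB$ to the matrices acting on $\C^r$ and the ancillae, such that
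\[
\Phi(B)=\bra0W^\dagger\,\Gamma(B)\,W\ket0
\]
satisfies, for all $B\in\cB$,
\[
\|\Gamma(B)\|\le\|B\|,\qquad \Phi(B)\in\cB,\qquad \|\Phi(B)-B\|\le\delta\|B\|.
\]
\end{definition}

The second condition is automatic for $\cB=\cA_r$. The number of calls needed for a case-operator is governed by the following quantity. For block diagonal $U$, it was introduced by Araiza, Chen, Junge and Wu~\cite{ACJW} in their study of complexity measures for channels.

\begin{definition}
The \emph{expected length} $L$ of $U$ is the smallest constant such that
\[
\|X-\cE(X)\|\le L\,\|[U,X]\|
\]
holds for all $n\ge1$ and all matrices $X$ on $\cH\otimes\C^n$.
\end{definition}

For $X$ on $\cH$, put $\partial X=X-U^\dagger XU=U^\dagger[U,X]$. If $\partial X=0$, then $X$ commutes with $U$ and $U^\dagger$, so $X\in\cA'$ and $X=\cE(X)$. Hence
\[
\Psi(\partial X)=X-\cE(X)
\]
defines a linear map, and $L=\|\Psi\|_{\rm cb}$ is finite. We have $L\ge1/2$, since $[U,X]=[U,X-\cE(X)]$.

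Let $t$ be the power of two with $sd\le t<2sd$. We work with the register $\cR=\C^4\otimes\C^t\otimes\C^s$, whose first factor holds the control qubits of $\Omega$. We embed $\C^d$ in $\C^t$, and we regard $V$ as a column in $\cR\otimes\cA$ with the control qubits in the state $\ket{00}$ and the last factor in the state $\ket0$. Let $\iota=\ket0\otimes\one\in\cR\otimes\cA$. Note that $\Omega\iota=\iota$ and $\Omega V=V$.

The next lemma is a form of the duality behind the adversary method~\cite{Bel15,BY}. It says that one call turns $\iota$ into $V$ in the presence of a catalyst $v$.

\begin{lemma}\label{lem:cat}
There are a unitary matrix $S$ on $\cR$ and a column $v\in\cR\otimes\cA$, supported on the control values $10$ and $01$, such that $\|v\|^2\le L$ and
\[
S\,\Omega\,(\iota+v)=V+v .
\]
The matrix $S$ can be implemented with $O(s^2d^2)$ elementary gates.
\end{lemma}

\begin{proof}
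Theorem~\ref{thm:wp} provides columns $a,b$ with $\|a\|^2,\|b\|^2\le L$ and
\begin{equation}\label{eq:ab}
X-\cE(X)=a^\dagger(\partial X)\,b\qquad\text{for all $X$ on $\cH$.}
\end{equation}
Let $y_1,y_2\in\cA'$ be unitary. Both $\partial$ and $\cE$ commute with the substitution $X\mapsto y_1Xy_2^\dagger$. Therefore (\ref{eq:ab}) also holds with $y_1^\dagger ay_1$ and $y_2^\dagger by_2$ in place of $a$ and $b$. We average independently over $y_1$ and $y_2$. This does not increase the norms, and the blocks of the averaged columns lie in $\cA''=\cA$. Thus we may assume that $a$ and $b$ are columns over $\cA$.

If we apply (\ref{eq:ab}) to $X^\dagger$ and take adjoints, we see that $a$ and $b$ can be interchanged. With $p=(a+b)/2$ and $q=(a-b)/2$ we obtain
\begin{equation}\label{eq:pq}
X-\cE(X)=p^\dagger(\partial X)\,p-q^\dagger(\partial X)\,q,
\qquad p^\dagger p+q^\dagger q\le L\,\one .
\end{equation}
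Write $p=\sum_j\ket j\otimes p_j$. The $p_j$ lie in the space $\C^s\otimes\cA$ of dimension $sd$, so after a unitary change of the basis $\ket j$ at most $sd$ of them are nonzero. This change does not affect (\ref{eq:pq}), and the same applies to $q$. Hence we may assume that $p,q\in\C^t\otimes\C^s\otimes\cA$.

Now put $v=\ket{10}\otimes p+\ket{01}\otimes Uq$. Then $\|v\|^2\le L$ and $\Omega v=\ket{10}\otimes Up+\ket{01}\otimes q$. By Key Lemma~\ref{lem:key}, the equation in (\ref{eq:pq}) takes the form
\[
X+(\Omega v)^\dagger X(\Omega v)=V^\dagger XV+v^\dagger Xv .
\]
The columns $\iota$ and $V$ are supported on the control value $00$, where $v$ and $\Omega v$ vanish. Hence the two sides equal $\xi^\dagger X\xi$ and $\zeta^\dagger X\zeta$ for $\xi=\Omega(\iota+v)$ and $\zeta=V+v$. Since $\dim\cR<8s^2d$, Lemma~\ref{lem:kraus} completes the proof.
\end{proof}

\textit{Remark.} The conditions (\ref{eq:pq}) are linear in the Gram matrices of the coefficient vectors of $p$ and $q$. Thus $p$ and $q$ are given by a semidefinite program of size polynomial in $s$ and $d$. Neither the program nor $S$ depends on $N$.
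\medskip

The catalyst is not available as an input. Following~\cite{BY}, we scale it down, use it $K$ times, and then omit it. The resulting column can differ from the ideal one by $2\sqrt{L/K}$, but the defect turns out to be of order $L/K$.

\begin{theorem}\label{thm:case}
For each integer $K\ge2$, there is a reuse circuit $W$ with $K$ calls that is a case-operator with defect $4L/K$ for every $\cA_r$. It uses $O(\log(sdK))$ ancilla qubits and $O(K(s^2d^2+\log K))$ further elementary gates.
\end{theorem}

\begin{proof}
We adjoin to $\cR$ a counter with values $0,\dots,K-1$. A \emph{step} consists of three operations: apply $\Omega$; apply $S$ if the counter is $0$; decrement the counter modulo $K$ if the control value is $00$. By Lemma~\ref{lem:cat}, for $0\le j<K$ a step maps the column
\[
\sum_{i<K-j}\ket i\otimes\iota+\sum_{i\ge K-j}\ket i\otimes V+\ket0\otimes v
\]
to the same expression with $j+1$ in place of $j$. Let $Z$ be the product of $K$ steps, and let $\ket u$ be the uniform superposition of the counter values. With $\hat\iota=\ket u\otimes\iota$, $\hat V=\ket u\otimes V$ and $w=K^{-1/2}\ket0\otimes v$, we get
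\begin{equation}\label{eq:Z}
Z(\hat\iota+w)=\hat V+w .
\end{equation}
The circuit $W$ prepares $\ket u$ and applies $Z$. The operations on the counter cost $O(\log K)$ gates per step, which gives the stated resources.

Put $z=Zw$ and $\eta=L/K$, so that $\|w\|^2=\|z\|^2\le\eta$. By (\ref{eq:Z}), we have $W\ket0=\hat V+w-z$. Since $\hat\iota^\dagger w=0$, the same equation gives
\begin{equation}\label{eq:second}
\hat V^\dagger z=(\hat\iota+w)^\dagger Z^\dagger Zw-w^\dagger z=w^\dagger w-w^\dagger z .
\end{equation}

Let $P$ be the projector onto the control value $00$, and $P^\perp=\one-P$. We define $\Gamma(B)=PC_B$, where $C_B$ is extended by zero from $\C^d$ to $\C^t$. By Key Lemma~\ref{lem:key}, we have $\|\Gamma(B)\|=\|B\|$, $\Gamma(B)\hat V=\hat VB$ and $\hat V^\dagger\Gamma(B)=B\hat V^\dagger$. Moreover, $\Gamma(B)w=0$ and $w^\dagger\Gamma(B)=0$. Using (\ref{eq:second}) in the last line, we obtain
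\begin{align*}
\Phi(B)&=(\hat V-z)^\dagger\,\Gamma(B)\,(\hat V-z)\\
&=B-B\hat V^\dagger z-z^\dagger\hat VB+z^\dagger\Gamma(B)z\\
&=B-Bw^\dagger w-w^\dagger wB+\bigl(Bw^\dagger z+z^\dagger wB+z^\dagger\Gamma(B)z\bigr).
\end{align*}
Since $P^\perp w=w$, the expression in parentheses is the product
\[
\begin{pmatrix} wB^\dagger\\ P^\perp z\\ Pz\end{pmatrix}^{\!\dagger}
\begin{pmatrix} P^\perp z\\ wB\\ \Gamma(B)Pz\end{pmatrix}.
\]
Let $\|B\|\le1$. Then each of these two columns has squared norm at most $\|w\|^2+\|z\|^2\le2\eta$. It follows that $\|\Phi(B)-B\|\le\eta+\eta+2\eta=4L/K$.
\end{proof}

\section{The Design Principle}\label{sec:design}

We now show that any defect smaller than one can be cancelled by a suitable choice of the circulant. The cost depends on the defect alone.

\begin{theorem}\label{thm:design}
Let $W$ be a case-operator for $\cB$ with defect $\delta<1$, and let $\ell$ be an odd positive integer with $\sin(\frac\pi{2\ell})\le1-\delta$. Then every unitary matrix $A\in\cB$ is realized exactly by a reuse circuit that uses $W$ and $W^\dagger$ each $\ell$ times, makes no other calls, and has one additional ancilla qubit. For $\delta\le1/2$ one can take $\ell=3$, which gives the circuit in Figure~\ref{fig:generic}.
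\end{theorem}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=0.9cm,y=0.7cm]
\foreach \y in {0,1,2} \draw (0,\y)--(12,\y);
\foreach \x/\lab in {1/W,3/W^\dagger,5/W,7/W^\dagger,9/W,11/W^\dagger}
 {\draw[fill=white] (\x-0.42,-0.35) rectangle (\x+0.42,1.35); \node at (\x,0.5) {$\lab$};}
\foreach \x/\lab in {2/\hat C_A,4/R,6/\hat C_A^\dagger,8/{-R},10/\hat C_A}
 {\draw[fill=white] (\x-0.42,0.65) rectangle (\x+0.42,2.35); \node at (\x,1.5) {$\lab$};}
\foreach \y in {1,2} {\node[left] at (0,\y) {$\ket0$}; \node[right] at (12,\y) {$\ket0$};}
\node[left] at (0,0) {$\ket x$}; \node[right] at (12,0) {$A\ket x$};
\end{tikzpicture}
\caption{The generic circuit for $\ell=3$ and $r=1$. From top to bottom, the wires carry the additional qubit, the ancillae of $W$, and the data.}\label{fig:generic}
\end{figure}

\begin{proof}
Regard $\cB$ as a normed space under the operator norm. The linear map $\Phi\colon\cB\to\cB$ satisfies $\|{\rm id}-\Phi\|\le\delta$. Hence it has the inverse $\sum_{j\ge0}({\rm id}-\Phi)^j$, of norm at most $1/(1-\delta)$. The matrix
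\[
B=\sin\Bigl(\frac\pi{2\ell}\Bigr)\,\Phi^{-1}(A)
\]
therefore satisfies $\|\Gamma(B)\|\le\|B\|\le1$. Let $\hat C_A$ be the dilation of $\Gamma(B)$, and put $M=W^\dagger\hat C_AW$. Then
\[
\bra0M\ket0=\Phi(B)=\sin\Bigl(\frac\pi{2\ell}\Bigr)A,
\]
and the claim follows from Lemma~\ref{lem:oaa}.
\end{proof}

\textit{Remark.} By Example~\ref{ex:group}, a circuit with $W\ket0=V_G$ has defect $0$, with $\Gamma(B)=SC_BS^\dagger$. We can then take $\ell=1$. In this way Theorem~\ref{thm:design} contains the design principle of~\cite{KR}, and it covers linearly dependent and projective representations as well.
\medskip

Combining the last two theorems, we arrive at the main result.

\begin{theorem}\label{thm:main}
Let $U$ be an arbitrary subroutine with expected length $L$, and put $K=\lceil8L\rceil$. Every unitary matrix $A\in\cA_r$ is realized exactly by the circuit of Theorem~\ref{thm:design} with $6K$ calls and $O(\log(sdK))$ ancilla qubits. Only the gate $\hat C_A$ depends on $A$. For $A\in\cA$, we have
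\[
\kappa_{\rm anc}(A)=O\bigl(K\,(\kappa(U)+s^2d^2+\log K)\bigr).
\]
\end{theorem}

\begin{proof}
The circuit $W$ of Theorem~\ref{thm:case} has defect $4L/K\le1/2$, so Theorem~\ref{thm:design} applies with $\ell=3$. For $r=1$, the gate $\hat C_A$ acts on $\C^t$ and three more qubits, so it costs $O(t^2)=O(s^2d^2)$ gates. The reflection $R$ costs $O(\log(sdK))$ gates. The remaining gates belong to the six copies of $W$ and $W^\dagger$.
\end{proof}

Note that the size $N$ of the data enters only through $\kappa(U)$. Once $W$ is fixed, the circulant for a new target $A\in\cA$ is found by solving a system of $d$ linear equations.

\section{Optimality}\label{sec:opt}

The standard adversary argument~\cite{HLS,ACJW} shows that the number of calls in Theorem~\ref{thm:main} is optimal up to a constant factor, even for approximate circuits and on average. Let $T_\varepsilon(A)$ be the least number of calls of a reuse circuit $M$ with $\|\bra0M\ket0-A\|\le\varepsilon$. The number $T_\varepsilon$ in (\ref{eq:main}) is the maximum of $T_\varepsilon(A)$ over the unitary matrices $A\in\cA$.

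\begin{theorem}\label{thm:lower}
For $0\le\varepsilon<1/2$, we have $\int T_\varepsilon(A)\,dA\ge(1-2\varepsilon)L$.
\end{theorem}

\begin{proof}
Let $X$ be a matrix on $\cH\otimes\C^n$. It commutes with all gates on the ancillae, and $\|[\Omega,X]\|=\|[U,X]\|$ because $[U^\dagger,X]=-U^\dagger[U,X]U^\dagger$. Hence a reuse circuit $M$ with $T$ calls satisfies $\|[M,X]\|\le T\|[U,X]\|$. It follows that
\begin{equation}\label{eq:adv}
\|[A,X]\|\le T_\varepsilon(A)\,\|[U,X]\|+2\varepsilon\|X\| .
\end{equation}
Suppose that $\cE(X)=0$ and $\|X\|=1$. Then
\[
1=\Bigl\|\int(X-A^\dagger XA)\,dA\Bigr\|\le\int\|[A,X]\|\,dA\le\|[U,X]\|\int T_\varepsilon(A)\,dA+2\varepsilon .
\]
The infimum of $\|[U,X]\|$ over all such $X$ is $1/L$, since subtracting $\cE(X)$ from $X$ does not change $[U,X]$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:lower} together prove (\ref{eq:main}).

\medskip
\textit{Remark.} Exact and approximate complexity are comparable for the algebra as a whole, but not for each of its elements. If $U$ queries one of $n$ bits, then the phase $(-1)^{x_1\vee\dots\vee x_n}$ can be approximated with $O(\sqrt n)$ calls, whereas an exact circuit needs $\Omega(n)$ calls~\cite{Beals}. The correction in Theorem~\ref{thm:design} relies on a case-operator that works for all of $\cB$.

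\medskip
\textit{Remark.} If $U=\diag(U_1,\dots,U_k)$, one may prefer to count each use of a controlled $U_i^{\pm1}$ separately. Then (\ref{eq:main}) is tight only up to a factor $O(k)$. Exactness still costs only a constant factor, whatever prices are assigned to the $U_i$. Indeed, let $W$ be a reuse circuit, and let $\tilde V$ be the part of $W\ket0$ in which all ancillae outside a register $\C^d$ are zero. If $\|\tilde V-V\|\le1/4$, then $\Gamma(B)=C_B\otimes\ket0\bra0$ gives $\Phi(B)=\tilde V^\dagger C_B\tilde V$, which is within $\|B\|/2$ of $V^\dagger C_BV=B$. So every target is realized exactly at six times the price of approximating $V$.

\section{Relation to Earlier Methods}\label{sec:relation}

The method of linear combinations of unitaries~\cite{CW,BCCKS} realizes a unitary matrix $A=\sum_j\alpha_jw_j$, where the $w_j$ are words in the generators, with $O(\sum_j|\alpha_j|)$ rounds of amplification. This number can be exponentially larger than $L$. For example, if the generators are the Pauli matrices $\sigma_z$ on $k$ qubits, then $L\le k$, while a bent function has $\sum_j|\alpha_j|=2^{k/2}$. Quantum signal processing in one or several variables~\cite{MW,Jing} implements a given polynomial, suitably normalized. One still has to find a polynomial of low degree and small norm that represents $A$.

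The adversary method~\cite{LMRSS,Bel15,BY} and its formulation in terms of transducers~\cite{BJY} apply to arbitrary subroutines. In that language, $S\Omega$ is a transducer, and the iteration $Z$ is due to Belovs and Yolcu. Running a transducer introduces an error; de Hart and Jeffery~\cite{dHJ} stress that an exact transducer is not an exact circuit. An et al.~\cite{An} and Low~\cite{Low} reduce this error at a cost logarithmic in $1/\varepsilon$, given bounds on a resolvent or on an analytic continuation. Belovs and Yolcu also obtain exact conversions, but for the Las Vegas cost, which weights each call by the squared norm of the component that it acts on. Theorem~\ref{thm:main} bounds the actual number of calls. For a single target that is much easier than the rest of the algebra, the approximate methods can of course be cheaper.

The closest predecessor of Theorem~\ref{thm:design} is the exact hidden subgroup algorithm of Ettinger, H{\o}yer and Knill~\cite{EHK}. Given $m$ candidates, they reduce the error probability to $1/m^2$, invert the matrix of outcome probabilities, and obtain one bit with certainty by amplitude amplification. A binary search then finds the answer. The error reduction and the search each cost a factor of order $\log m$. Xu et al.~\cite[Proposition~2.4]{Xu} need no search: an algorithm that identifies one of $m$ strings with error at most $1/(4m^4)$ can be made exact with one more query. Reaching such an error by repetition still costs a factor of order $\log m$. Theorem~\ref{thm:design} needs only a constant error, delivers the whole output at once, and applies to noncommutative algebras.

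\section{Examples}\label{sec:examples}

\subsection{Finite Groups Revisited}

Let $U=\diag(D(t_1),\dots,D(t_k))$, where the $t_i$ generate a finite group $G$, and let $|g|$ denote the word length of $g$ in the $t_i^{\pm1}$. Since $\|[D(g),X]\|\le|g|\,\|[U,X]\|$, Example~\ref{ex:group} shows that $L$ is at most the mean word length. A case-operator that spells out each group element as a word needs as many calls as the maximal word length. Hence Theorem~\ref{thm:main} never makes more calls than this construction, up to a constant factor. It can make far fewer.

\begin{theorem}
Let $n\ge3$, let $\sigma_i$ be the $n\times n$ permutation matrix of the transposition $(i,i+1)$, and let $U=\diag(\sigma_1,\dots,\sigma_{n-1})$. Every unitary linear combination of permutation matrices can be realized exactly with $O(n^{3/2})$ calls. The reversal $J\colon\ket j\mapsto\ket{n+1-j}$ requires $\Omega(n^{3/2})$ calls.
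\end{theorem}

\begin{proof}
We have $\sigma_i=\one-2a_ia_i^\dagger$ with $a_i=(\ket i-\ket{i+1})/\sqrt2$. Let $X$ be a matrix on $\C^n\otimes\C^m$ with $\|[\sigma_i,X]\|\le1$ for all $i$, and put $x_i=a_i^\dagger Xa_i\in\C^{m\times m}$. Since $\|[a_ia_i^\dagger,X]\|\le1/2$, we have
\[
\|Xa_i-a_ix_i\|\le\tfrac12,\qquad\|a_i^\dagger X-x_ia_i^\dagger\|\le\tfrac12 .
\]
As $a_{i+1}^\dagger a_i=-1/2$, the matrix $a_{i+1}^\dagger Xa_i$ is within $1/2$ of both $-x_i/2$ and $-x_{i+1}/2$. Thus $\|x_i-x_{i+1}\|\le2$.

Put $\Delta=\diag(x_1,\dots,x_{n-1},x_{n-1})$ and $Y=X-\Delta$. Then $\|\Delta-\one\otimes x_1\|\le2n$, and both $\|Ya_i\|$ and $\|a_i^\dagger Y\|$ are at most $\frac12+\sqrt2$. Summing over $i<j$ gives $\|Y(\ket j-\ket1)\|\le3n$. Let $\ket u$ be the uniform superposition and $Q=\one-\ket u\bra u$. Since $Q=\sum_j(\ket j-\ket1)\bra jQ$, we obtain $\|YQ\|\le3n^{3/2}$, and in the same way $\|QY\|\le3n^{3/2}$.

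The matrix $X_0=\one\otimes x_1+(\one-Q)Y(\one-Q)$ commutes with all $\sigma_i$, and $\|X-X_0\|\le2n+6n^{3/2}\le8n^{3/2}$. The map $\cE$ fixes $X_0$ and does not increase norms. Hence $L\le16n^{3/2}$, and Theorem~\ref{thm:main} gives the upper bound.

For the lower bound, let $f=\sum_j(j-\frac{n+1}2)\ket j$ and $X=f\bra u$. Then $\|[U,X]\|=\sqrt2$ and $\|[J,X]\|=2\|f\|$, where $\|f\|^2=n(n^2-1)/12$. The claim follows from (\ref{eq:adv}).
\end{proof}

The shortest word for $J$ has length $n(n-1)/2$, so even a group element can be realized with fewer calls than any word for it. Furthermore, the circulant has size $d=(n-1)^2+1$, whereas the group-circulant has size $n!$.

\subsection{Oracle Identification}

Let $O_x$ be a known finite family of unitary oracles on $\C^s$, and let $f$ be a function of $x$ with range $\mathcal Y$. We put $U=\sum_xO_x\otimes P_x$, where the $P_x$ are nonzero orthogonal projectors with sum $\one$. A reuse circuit for $U$ is then the same as a query algorithm for the oracles $O_x$.

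\begin{theorem}\label{thm:ident}
Suppose that an algorithm with $T$ queries outputs $f(x)$ with probability at least $3/4$, and that the distribution of its output depends only on $f(x)$. Then $f(x)$ can be computed with certainty using $6T$ queries to $O_x$ and $O_x^\dagger$. More generally, $6T$ queries realize $\sum_xA_{f(x)}\otimes P_x$ for any unitary $r\times r$ matrices $A_y$. If the success probability is at least $2/3$, then $10T$ queries suffice.
\end{theorem}

\begin{proof}
By deferring measurements, we write the algorithm as a reuse circuit $W$ followed by a measurement of the ancillae with projectors $\Pi_y$, $y\in\mathcal Y$. Let $p(y'|y)$ be the probability of the output $y'$ when $f(x)=y$, and let $\varepsilon$ bound the error probability. Let $\cB$ consist of the matrices $B=\sum_xB_{f(x)}\otimes P_x$ with $B_y\in\C^{r\times r}$, so that $\|B\|=\max_y\|B_y\|$. We have $\cB\subseteq\cA_r$, because oracles with different values of $f$ are different.

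Put $\Gamma(B)=\sum_yB_y\otimes\Pi_y$. Then $\|\Gamma(B)\|\le\|B\|$, and $\Phi(B)$ is the element of $\cB$ with components $\sum_{y'}p(y'|y)B_{y'}$. Therefore
\[
\|\Phi(B)-B\|\le\max_y\sum_{y'\ne y}p(y'|y)\,\|B_{y'}-B_y\|\le2\varepsilon\|B\| .
\]
Theorem~\ref{thm:design} applies with $\ell=3$ if $\varepsilon=1/4$. It applies with $\ell=5$ if $\varepsilon=1/3$, since $\sin(\pi/10)<1/3$. To compute $f$, take $r=|\mathcal Y|$ and choose $A_y$ with $A_y\ket0=\ket y$.
\end{proof}

The hypothesis on the output distribution always holds for $f(x)=x$. The standard oracles $\ket i\ket b\mapsto\ket i\ket{b\oplus x_i}$ are their own inverses, so we obtain the following consequence.

\begin{corollary}
For every oracle identification problem, the exact quantum query complexity $Q_E$ and the complexity $Q$ with error probability $1/3$ satisfy $Q\le Q_E\le10\,Q$.
\end{corollary}

Thus every bounded-error query bound for learning a concept class from membership queries also holds without error. For instance, Kothari's algorithm~\cite{Kothari} now shows that a string from a known set of $m$ strings of $n$ bits, $n<m\le2^n$, can be identified with certainty using
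\[
O\Biggl(\sqrt{\frac{n\log m}{1+\log(n/\log m)}}\Biggr)
\]
queries. Likewise, Belovs's algorithm for group testing~\cite{BelGT} shows that a set of at most $k$ elements can be found with certainty by $O(\sqrt k)$ queries, each asking whether it meets a chosen set. Both bounds are known to be optimal even for bounded error.

\subsection{Hidden Subgroups Revisited}

In the hidden subgroup problem, the oracle computes a function on a finite group $G$ whose level sets are the left cosets of an unknown subgroup. The exact algorithm of~\cite{EHK} makes $O(\log^4|G|)$ queries.

\begin{corollary}
A hidden subgroup of any finite group $G$ can be found with certainty using $O(\log^2|G|)$ queries.
\end{corollary}

\begin{proof}
The number of subgroups of $G$ is $m=2^{O(\log^2|G|)}$. By~\cite[Theorem~2 and Section~2.1]{EHK}, there is an algorithm with $T$ queries that finds the subgroup with probability at least $1-4m/2^{T/2}$, and whose output distribution depends only on the subgroup. Apply Theorem~\ref{thm:ident} with $T=\lceil2\log_2(16m)\rceil$.
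\end{proof}

\subsection{Phase Estimation Revisited}

The exact circuits of~\cite{KR,KR2} for functions of a single unitary matrix $U$ require that some power of $U$ is scalar. Suppose instead that the distinct eigenvalues $e^{2\pi ix}$ of $U$ are known, and that the numbers $x$ are at least $\gamma$ apart modulo $1$. Phase estimation with $k=\lceil\log_2(1/\gamma)\rceil+O(1)$ bits, followed by rounding, identifies $x$ with probability at least $3/4$~\cite{NC}. We apply Theorem~\ref{thm:ident} with the spectral projectors $P_x$ of $U$. It shows that six runs of this circuit or its inverse realize $h(U)$ exactly, for any function $h$ of modulus one. The gate $\hat C_A$ is a single-qubit gate selected by $k$ control qubits, which costs $O(2^k)$ elementary gates~\cite{SBM}. Hence
\[
\kappa_{\rm anc}(h(U))=O\Bigl(\frac1\gamma+\sum_{j<k}\kappa\bigl(U^{2^j}\bigr)\Bigr).
\]

\section{Conclusions}

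The reuse of quantum circuits by means of a case-operator and a circulant does not depend on a group. For every subroutine, one generic circuit realizes all unitary matrices of the generated algebra exactly. Its number of calls is within a universal constant of the number needed to approximate them.

Our bounds on the additional gates are polynomial in the dimension of the algebra. They yield efficient circuits when this dimension, $s$, and $L$ are moderate. For oracle identification and hidden subgroups we claim only the bounds on the number of queries. As in~\cite{KR,EHK}, exactness refers to a model with arbitrary single-qubit gates. We have not tried to find the best constant in (\ref{eq:main}). It would be interesting to determine it, and to decide whether a similar result holds when the inverse of the subroutine is not available.

\end{document}
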